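# The disguised toric locus of every reaction network is homeomorphic to a convex cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros, Craciun, Henriksson, Jin and Rojas La Luz proved that the disguised toric locus of a reaction network is a contractible manifold with boundary, assuming that the kinetic subspace always equals the stoichiometric subspace. We remove this assumption: every nonempty disguised toric locus is homeomorphic to an explicit convex cone, and so is contractible. It need not be a manifold, and we determine exactly when it is one. We also show that their flux parametrization extends to a diffeomorphism onto the whole space of rate constants if and only if the locus is closed. This holds for all weakly reversible and all endotactic networks, and determines how the locus is embedded. Without closedness, the closure of the locus need not be simply connected.

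## 1. Introduction

### 1.1 Setting

A *reaction network* is a finite simple directed graph $G=(V,E)$ with $V\subset\mathbb R^n$ and $E\ne\emptyset$. For an edge $e\colon y_e\to y_e'$ put $v_e=y_e'-y_e$. Let $Y$ be the set of source vertices, and let $S=\operatorname{span}\{v_e\}$ be the stoichiometric subspace. For $\kappa\in\mathbb R^E_{\ge0}$ put
$$w_y(\kappa)=\sum_{e:\,y_e=y}\kappa_ev_e,\qquad f_\kappa(x)=\sum_{y\in Y}x^y\,w_y(\kappa),\qquad S(\kappa)=\operatorname{span}\{w_y(\kappa):y\in Y\}.$$
Here $f_\kappa$ is the mass-action vector field on $\mathbb R^n_{>0}$. Since distinct monomials are linearly independent, $S(\kappa)$ is its kinetic subspace.

The *disguised toric locus* $K$ is the set of $\kappa\in\mathbb R^E_{>0}$ for which $f_\kappa$ is also the vector field of a vertex-balanced system on some network [BCS]. As in [B], the zero vector field counts as such a field. We use the following description of $K$.

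Let $A$ be the set of ordered pairs $\alpha=(y,z)$ of distinct sources, and put $d_\alpha=z-y$. A *circulation* is a vector $\gamma\in\mathbb R^A_{\ge0}$ with $\sum_z\gamma_{yz}=\sum_z\gamma_{zy}$ for all $y$. It *realizes* $\beta\in\mathbb R^E_{\ge0}$ if
$$w_y(\beta)=\sum_z\gamma_{yz}(z-y)\qquad\text{for all }y\in Y.$$
The vectors $\beta$ realized by some circulation form a pointed polyhedral cone $P$. The *disguised toric flux cone* and the *equilibrium flux cone* are
$$F=P\cap\mathbb R^E_{>0},\qquad F^{\rm eq}=\Big\{\beta\in\mathbb R^E_{>0}:\sum_e\beta_ev_e=0\Big\}.$$
Let $u\in\mathbb R^n$ act on $\mathbb R^E$ by $(u\cdot\beta)_e=\exp(-\langle u,y_e\rangle)\beta_e$. A vertex-balanced realization can always be chosen on the source vertices [CJY, §4]. Hence (see [B, §§3–4] or [MDR, §3])
$$K=\{u\cdot\beta:\ u\in\mathbb R^n,\ \beta\in F\}.\tag{1}$$

Throughout, we assume $K\neq\emptyset$. Fix $x_0\in\mathbb R^n_{>0}$ and write
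$$X=(x_0+S)\cap\mathbb R^n_{>0},\qquad \Psi(x,\beta)=(\log x)\cdot\beta=(\beta_ex^{-y_e})_{e\in E}.$$

### 1.2 Previous results

For arbitrary networks, Craciun, Deshpande and Jin proved that $K$ is path-connected [CDJ1] and determined its dimension [CDJ2]. For the ordinary toric locus, Craciun, Jin and Sorea showed that the analogue of $\Psi$ is a smooth embedding [CJS]. More recently, Müller, Deshpande and Regensburger gave an algebraic description of $K$ that eliminates the variables $x$ [MDR].

The strongest topological result I know of is the main theorem of Boros, Craciun, Henriksson, Jin and Rojas La Luz. It assumes
$$S(\kappa)=S\quad\text{for all }\kappa\in\mathbb R^E_{>0}.\tag{H}$$

> **Theorem** ([B, Theorems A and B]). Under (H), the map $\Psi\colon X\times F\to K$ is a homeomorphism. So $K$ is a contractible manifold with boundary, of dimension $\dim S+\dim F$. Its manifold interior is the set $K^{\max}$ of rate constants that have a vertex-balanced realization on the maximal weakly reversible realization graph $G^{\max}$.

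The authors note that (H) is hard to verify in general. They also pose the problem of characterizing how $K$ is embedded in the positive orthant [B, §8].

### 1.3 New results

Let $r_1,\dots,r_m$ generate the extreme rays of $P$, normalized by $|r_i|_1=1$. Put
$$S_i=S(r_i),\qquad S_*=S_1+\dots+S_m\subseteq S,\qquad X_*=(x_0+S_*)\cap\mathbb R^n_{>0}.$$
We will see that $S_*$ is the stoichiometric subspace of $G^{\max}$, and that $S_*=S$ under (H). For $\beta\in P$, let $c_\alpha(\beta)$ be the largest value of $\gamma_\alpha$ over all circulations $\gamma$ realizing $\beta$. Define
$$Z(\beta)=\Big\{\sum_{\alpha\in A}t_\alpha c_\alpha(\beta)\,d_\alpha:\ -1<t_\alpha<1\Big\},\qquad M=\{(p,\beta):\beta\in F,\ p\in Z(\beta)\}.$$

**Theorem 1.** *For every network with $K\ne\emptyset$, the set $M$ is a convex cone of dimension $\dim S_*+\dim F$, and $K$ is homeomorphic to $M$. In particular, $K$ is contractible.*

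The dimension count can also be deduced from [B, §§4–5]. The homeomorphism and the contractibility without (H) are new.

Put $K^\circ=\{\kappa\in K:S(\kappa)=S_*\}$ and $F^\circ=F\cap K^\circ$.

**Theorem 2.** *For every network with $K\ne\emptyset$, the map $\Psi\colon X_*\times F\to K$ is onto, and the following hold.*

*(a) $K^\circ$ is open and dense in $K$, and $\Psi\colon X_*\times F^\circ\to K^\circ$ is a homeomorphism. The set $K^\circ$ is a manifold with boundary, and its manifold interior is $K^{\max}$.*

*(b) No point of $K\setminus K^\circ$ has a compact neighbourhood in $K$.*

*Consequently, the following are equivalent: $K$ is a manifold with boundary; $K$ is locally compact; $S(\beta)$ is the same for all $\beta\in F$; the map $\Psi\colon X_*\times F\to K$ is a homeomorphism.*

The third theorem concerns the embedding. Let $Y_i=\{y_e:(r_i)_e>0\}$. For $a\in\mathbb R^n$, let $Y_i^a$ be the set of minimizers of $\langle a,\cdot\rangle$ on $Y_i$.

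**Theorem 3.** *For every network with $K\ne\emptyset$, the following are equivalent.*

*(i) $K$ is closed in $\mathbb R^E_{>0}$.*

*(ii) For every nonzero $a\in S_*$ there is an edge $e$ such that $y_e\notin Y_i^a$ for all $i$ with $(r_i)_e>0$.*

*(iii) The map $\Psi\colon X_*\times F\to K$ extends to a $C^\infty$ diffeomorphism $X\times F^{\rm eq}\to\mathbb R^E_{>0}$.*

*These conditions hold if $f_\kappa$ has a positive equilibrium for every $\kappa\in\mathbb R^E_{>0}$. They hold, with $S_*=S$, if $G$ is endotactic, and in particular if $G$ is weakly reversible.*

This covers every example in [B, §7]. In general the extension cannot be given by the formula for $\Psi$, which is not injective on $X\times F^{\rm eq}$ when some $f_\kappa$ has two equilibria in $X$.

**Corollary 4.** *Suppose that $K$ is closed and $S_*=S$, for instance that $G$ is weakly reversible. Then $\mathbb R^E_{>0}\setminus K$ is diffeomorphic to $\mathbb R^{\dim S}\times(F^{\rm eq}\setminus F)$. Write $F=\{\beta\in F^{\rm eq}:\ell_1(\beta)\ge0,\dots,\ell_q(\beta)\ge0\}$ with linear forms $\ell_j$. Then $\mathbb R^E_{>0}\setminus K$ is homotopy equivalent to the simplicial complex*
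$$\{J\subseteq\{1,\dots,q\}:\ \text{some }\beta\in F^{\rm eq}\text{ has }\ell_j(\beta)<0\text{ for all }j\in J\}.$$

This complex can be computed by linear programming. Section 6 gives a locus that is not a manifold. It also gives a network satisfying (H) for which no homeomorphism of the orthant makes $K$ convex.

**Methods.** Without (H), the equilibrium cannot in general be chosen continuously in $\kappa$, and it can escape to infinity while $\kappa$ converges in $K$. We show that it can escape only in directions orthogonal to the limiting kinetic subspace. Normalizing the action separately on each extreme ray of $P$ makes those directions irrelevant. For Theorem 3 we deform $\Psi$ through the maps $(x,\beta)\mapsto(\beta_ex^{ty_e'-y_e})_e$, $0\le t\le1$, the last of which is a global diffeomorphism.

We write $\pi_L$ for orthogonal projection onto a subspace $L$, and abbreviate $\pi_\beta=\pi_{S(\beta)}$ and $\pi_*=\pi_{S_*}$. We use the following classical fact.

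**Birch's theorem.** *For a subspace $L\subseteq\mathbb R^q$ and $p\in\mathbb R^q_{>0}$, the map $x\mapsto\pi_L\log x$ is a diffeomorphism from $(p+L)\cap\mathbb R^q_{>0}$ onto $L$.*

For bijectivity see [HJ, §4]. The derivative $\xi\mapsto\pi_L(\xi_j/x_j)_j$ is positive definite on $L$, so the inverse is smooth.

## 2. Circulations and extreme rays

The first lemma is the classical computation of Horn and Jackson [HJ].

**Lemma 5.** *Let $\gamma$ realize $\beta\in P$, let $u\in\mathbb R^n$, and put $\theta(s)=\exp(-s)-1+s$. Then*
$$\sum_e\beta_ev_e=0,\tag{2}$$
$$\sum_e(u\cdot\beta)_e\langle u,v_e\rangle=\sum_{(y,z)\in A}\gamma_{yz}\exp(-\langle u,y\rangle)\,\theta(\langle u,z-y\rangle),\tag{3}$$
$$-\sum_e\beta_e\langle u,y_e\rangle\langle u,v_e\rangle=\frac12\sum_{\alpha\in A}\gamma_\alpha\langle u,d_\alpha\rangle^2,\tag{4}$$
$$S(\beta)=\operatorname{span}\{d_\alpha:\gamma_\alpha>0\}.\tag{5}$$
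*Each of the quantities (3) and (4) is nonnegative, and vanishes exactly when $u\perp S(\beta)$.*

*Proof.* Group the left sides of (2)–(4) by source and substitute $w_y(\beta)=\sum_z\gamma_{yz}(z-y)$. Since $\gamma$ is a circulation,
$$\sum_{(y,z)\in A}\gamma_{yz}\,(g(z)-g(y))=0\tag{6}$$
for every function $g$ on $Y$. The choices $g(y)=y$, $g(y)=\exp(-\langle u,y\rangle)$ and $g(y)=\frac12\langle u,y\rangle^2$ give (2), (3) and (4), respectively.

In (5), the inclusion $\subseteq$ is clear. If $u\perp S(\beta)$, then the left side of (4) vanishes, so $u\perp d_\alpha$ whenever $\gamma_\alpha>0$. This gives the other inclusion. The last assertion follows because $\theta(0)=0$ and $\theta(s)>0$ for $s\ne0$. ∎

Adding realizations and using (5), we get
$$S(\beta+\beta')=S(\beta)+S(\beta')\qquad(\beta,\beta'\in P).\tag{7}$$
Also $S(u\cdot\beta)=S(\beta)$, because the action multiplies each $w_y$ by a positive number. So $S(\kappa)\subseteq S_*$ for all $\kappa\in K$. Since $F\neq\emptyset$, every edge lies in the support of some $r_i$. Hence every strictly positive combination of all the $r_i$ lies in $F^\circ$; that is, $\operatorname{relint}P\subseteq F^\circ$. We put $\beta_*=\sum_ir_i\in F^\circ$.

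Part (b) of the next lemma adapts the fact that strongly connected networks are strongly endotactic [GMS].

**Lemma 6.** *Let $1\le i\le m$.*

*(a) If $y,z\in Y_i$, then $z-y\in S_i$.*

*(b) For every $a\in\mathbb R^n$ and $y\in Y_i^a$ we have $\langle a,w_y(r_i)\rangle\ge0$. If $a\notin S_i^\perp$, the inequality is strict for some $y\in Y_i^a$.*

*Proof.* Let $\gamma$ realize $r_i$. Every arc in the support of a circulation lies on a directed cycle in that support. So the support partitions $Y$ into strongly connected components, possibly singletons, with no arcs between them.

For a component $C$, keep the entries of $r_i$ on edges with source in $C$ and set the others to zero. The resulting vector is realized by the restriction of $\gamma$ to $C$, so it lies in $P$. These vectors have disjoint supports and sum to $r_i$. By extremality, only one of them is nonzero. Thus $Y_i\subseteq C$ for a single component $C$, and we may replace $\gamma$ by its restriction to $C$. By (5), $S_i=\operatorname{span}(C-C)$. This proves (a).

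Part (b) is trivial if $a\perp S_i$. Otherwise, the set $C^a$ of minimizers of $\langle a,\cdot\rangle$ on $C$ is a proper subset of $C$. For $y\in C^a$,
$$\langle a,w_y(r_i)\rangle=\sum_{z\in C}\gamma_{yz}\langle a,z-y\rangle\ge0.$$
By strong connectivity, some arc of the support leaves $C^a$. The inequality is strict at its tail, which therefore belongs to $Y_i$. Hence $Y_i^a=Y_i\cap C^a$, and (b) follows. ∎

Define the normalized rays $r_i(u)=(u\cdot r_i)/|u\cdot r_i|_1$. Explicitly,
$$r_i(u)_e=\frac{(r_i)_e}{\sum_{e'}(r_i)_{e'}\exp\langle u,y_e-y_{e'}\rangle}.\tag{8}$$
By Lemma 6(a), $r_i(u)$ depends only on $\pi_{S_i}u$.

Call $\kappa\in\mathbb R^E_{\ge0}$ *one-sided* if there is an $a\in\mathbb R^n$ with $\langle a,w_y(\kappa)\rangle\ge0$ for all $y\in Y$, with strict inequality for some $y$. In that case $\langle a,f_\kappa\rangle>0$ everywhere, so $f_\kappa$ has no positive equilibrium. By (2), $\exp(u)$ is an equilibrium of $f_{u\cdot\beta}$ for $\beta\in F$. So **no point of $K$ is one-sided.**

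The next lemma controls how equilibria can escape. Its proof orders the monomials along a subsequence, as in Anderson's method of tiers [A].

**Lemma 7.** *Let $I\subseteq\{1,\dots,m\}$ and $b_i>0$ for $i\in I$. Let $(u_k)$ be a sequence in $\mathbb R^n$ with $\sum_{i\in I}b_ir_i(u_k)\to\kappa$. If $\kappa$ is not one-sided, then the projections of $u_k$ to $\sum_{i\in I}S_i$ have a convergent subsequence.*

*Proof.* Pass to a subsequence along which $\lambda_{yz}=\lim_k\langle u_k,z-y\rangle$ exists in $[-\infty,\infty]$ for all $y,z\in Y$. Let $L$ be the span of the differences $z-y$ for which $\lambda_{yz}$ is finite. Then $\pi_Lu_k$ converges.

Put $a=u_k-\pi_Lu_k$ for one sufficiently large $k$. Then $\langle a,z-y\rangle$ is positive, zero or negative according as $\lambda_{yz}$ is $+\infty$, finite or $-\infty$.

Consider the denominator of (8) at $u=u_k$, with $y_e=y\in Y_i$. If $y\in Y_i^a$, it tends to a finite positive limit $D_{i,y}$. Otherwise it tends to $+\infty$. Therefore
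$$w_y(\kappa)=\sum_{i\in I:\ y\in Y_i^a}\frac{b_i}{D_{i,y}}\,w_y(r_i)\qquad(y\in Y).$$
By Lemma 6(b), every term has nonnegative inner product with $a$. Since $\kappa$ is not one-sided, all these inner products vanish. By Lemma 6(b) again, $a\perp S_i$ for every $i\in I$.

By (5), $S_i$ is spanned by differences of sources. A difference of sources that is orthogonal to $a$ lies in $L$. So $\sum_{i\in I}S_i\subseteq L$, and the projections converge. ∎

## 3. Convergence in the locus

Triangulate $P$ into simplicial cones whose rays are among $r_1,\dots,r_m$; see [DRS] for this standard construction. Expanding $\beta\in P$ in a simplicial cone that contains it gives
$$\beta=\sum_ib_i(\beta)\,r_i,\qquad b_i(\beta)\ge0.$$
The functions $b_i$ are well defined and linear on each of these finitely many closed cones, so they are continuous. By (7),
$$S(\beta)=\sum_{i:\ b_i(\beta)>0}S_i.$$
For $(u,\beta)\in\mathbb R^n\times P$ define
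$$\Phi(u,\beta)=\sum_ib_i(\beta)\,r_i(u)=u\cdot\tau_u(\beta),\qquad\text{where}\quad\tau_u(\beta)=\sum_i\frac{b_i(\beta)}{|u\cdot r_i|_1}\,r_i.$$
The map $\tau_u$ rescales the coordinates $b_i$ by positive factors that are continuous in $u$. So $(u,\beta)\mapsto(u,\tau_u(\beta))$ is a homeomorphism of $\mathbb R^n\times P$. It preserves both $S(\beta)$ and the support of $\beta$. By (1), $\Phi(\mathbb R^n\times F)=K$. Moreover,
$$\Phi(u,\beta)=\Phi(\pi_\beta u,\beta),\qquad\Phi(0,\beta)=\beta,\qquad S(\Phi(u,\beta))=S(\beta),\tag{9}$$
$$|\Phi(u,\beta)|_1=\sum_ib_i(\beta)=|\beta|_1,\qquad|\Phi(u,\beta)-\Phi(u,\beta')|_1\le\sum_i|b_i(\beta)-b_i(\beta')|.\tag{10}$$
The last estimate is uniform in $u$, which is the reason for normalizing.

**Proposition 8.**

*(a) If $\kappa\in\mathbb R^E_{>0}$ is a limit of points of $K$ and is not one-sided, then $\kappa\in K$.*

*(b) For $(u_k,\beta_k)$ and $(u,\beta)$ in $\mathbb R^n\times F$,*
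$$\Phi(u_k,\beta_k)\to\Phi(u,\beta)\iff\beta_k\to\beta\ \text{ and }\ \pi_\beta u_k\to\pi_\beta u.$$

*Proof.* We first show that, on $\mathbb R^n\times F$,
$$\Phi(u,\beta)=\Phi(u',\beta')\iff\beta=\beta'\ \text{ and }\ \pi_\beta u=\pi_\beta u'.\tag{11}$$
The implication $\Leftarrow$ is part of (9). Conversely, equality gives $(u-u')\cdot\tau_u(\beta)=\tau_{u'}(\beta')\in P$. By (2), the quantity (3) vanishes for the pair $(u-u',\tau_u(\beta))$. Hence $u-u'\perp S(\beta)$. Then $\Phi(u',\beta)=\Phi(u,\beta)=\Phi(u',\beta')$. Since $\tau_{u'}$ is injective, $\beta=\beta'$.

(a) Let $\Phi(u_k,\beta_k)\to\kappa$. By (10), along a subsequence we have $\beta_k\to\beta'\in P$ and $\Phi(u_k,\beta')\to\kappa$. Apply Lemma 7 with $I=\{i:b_i(\beta')>0\}$. Along a further subsequence, $\pi_{\beta'}u_k$ converges to some $u'\in S(\beta')$. By (9), $\kappa=\Phi(u',\beta')$. The vector $\beta'$ has the same support as $\kappa$, so $\beta'\in F$ and $\kappa\in K$.

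(b) The implication $\Leftarrow$ follows from (9) and (10). For the converse, note that $\Phi(u,\beta)$ is not one-sided. By the proof of (a), every subsequence has a further subsequence along which $\beta_k\to\beta'$ and $\pi_{\beta'}u_k\to u'$, where $\Phi(u',\beta')=\Phi(u,\beta)$. By (11), $\beta'=\beta$ and $u'=\pi_\beta u$. So the whole sequences converge as claimed. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**The functions $c_\alpha$.** Taking $u=d_\alpha$ in (4) bounds $\gamma_\alpha$ in terms of $\beta$. So the realizations of $\beta\in P$ form a compact set, and $c_\alpha(\beta)$ is well defined. The set $\{(\beta,s):\beta\in P,\ s\le c_\alpha(\beta)\}$ is a projection of the polyhedral cone
$$\{(\beta,\gamma,s):\gamma\text{ realizes }\beta,\ s\le\gamma_\alpha\},$$
so it is a polyhedral cone. Thus $c_\alpha$ is the minimum on $P$ of finitely many linear forms. In particular it is continuous, positively homogeneous and superadditive. By (5),
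$$S(\beta)=\operatorname{span}\{d_\alpha:c_\alpha(\beta)>0\}.\tag{12}$$

**Convexity and dimension.** The set $M$ is invariant under positive scaling. If $|t|,|t'|<1$, then
$$|t\,c_\alpha(\beta)+t'c_\alpha(\beta')|\le\max(|t|,|t'|)\,c_\alpha(\beta+\beta').$$
Hence $Z(\beta)+Z(\beta')\subseteq Z(\beta+\beta')$, and $M$ is a convex cone. It lies in $S_*\times F$ and contains both $\{0\}\times F$ and $Z(\beta_*)\times\{\beta_*\}$. By (12), $Z(\beta_*)$ spans $S_*$. So $\dim M=\dim S_*+\dim F$.

**The homeomorphism.** We use a variant of the moment map of toric geometry [Fu, §4.2]. Put
$$g_\beta(u)=\sum_\alpha c_\alpha(\beta)\log\cosh\langle u,d_\alpha\rangle,\qquad\mu_\beta(u)=\nabla g_\beta(u)=\sum_\alpha c_\alpha(\beta)\tanh\langle u,d_\alpha\rangle\,d_\alpha.$$
Then $\mu_\beta(u)\in Z(\beta)$. By (12), $\mu_\beta(u)$ depends only on $\pi_\beta u$, and the Hessian of $g_\beta$ is positive definite on $S(\beta)$.

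Let $p=\sum_\alpha t_\alpha c_\alpha(\beta)d_\alpha$ with all $|t_\alpha|<1$. Since $\log\cosh s\ge|s|-\log2$,
$$g_\beta(u)-\langle u,p\rangle\ge\sum_\alpha c_\alpha(\beta)\Big((1-|t_\alpha|)\,|\langle u,d_\alpha\rangle|-\log2\Big).$$
So the left side is coercive and strictly convex on $S(\beta)$, and it has exactly one critical point there. Thus $\mu_\beta\colon S(\beta)\to Z(\beta)$ is bijective. By the inverse function theorem it is a homeomorphism. By (11), the formula
$$h(\Phi(u,\beta))=(\mu_\beta(u),\beta)$$
defines a bijection $h\colon K\to M$.

If $\beta_k\to\beta$, then $\mu_{\beta_k}\to\mu_\beta$ uniformly on $\mathbb R^n$, because $|\tanh|\le1$. Hence the following are equivalent:

- $(\mu_{\beta_k}(u_k),\beta_k)\to(\mu_\beta(u),\beta)$;
- $\beta_k\to\beta$ and $\mu_\beta(u_k)\to\mu_\beta(u)$;
- $\beta_k\to\beta$ and $\pi_\beta u_k\to\pi_\beta u$.

By Proposition 8(b), the last condition is equivalent to $\Phi(u_k,\beta_k)\to\Phi(u,\beta)$. So $h$ is a homeomorphism. ∎

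### Proof of Theorem 2

For $x\in X_*$ and $\beta\in F$, (9) gives
$$\Psi(x,\tau_{\log x}(\beta))=\Phi(\log x,\beta)=\Phi(\pi_*\log x,\beta).$$
By Birch's theorem, $\Psi|_{X_*\times F}$ and $\Phi|_{S_*\times F}$ therefore differ by a homeomorphism of their domains that preserves $S(\beta)$. The second map is onto $K$ by (9), so the first is too.

(a) By (9), (11) and Proposition 8(b), $\Phi\colon S_*\times F^\circ\to K^\circ$ is a homeomorphism. Hence so is $\Psi\colon X_*\times F^\circ\to K^\circ$.

The function $\dim S(\kappa)$ is lower semicontinuous, so $K^\circ$ is open in $K$ and $F^\circ$ is open in $P$. Since $F^\circ\supseteq\operatorname{relint}P$, it is dense in $F$, and so $K^\circ$ is dense in $K$. The closed convex set $P$ is a topological manifold with boundary. So $K^\circ$ is one too, and its manifold interior is $\Psi(X_*\times\operatorname{relint}F)$.

To identify this set we use two results of [B, §4 and Theorem 5.1], which do not require (H). First, $\operatorname{relint}F$ consists of the positive fluxes realized by a circulation with support $G^{\max}$. By (5), the stoichiometric subspace $S'$ of $G^{\max}$ is therefore $S_*$. Second, $K^{\max}$ is the image under $\Psi$ of $((x_0+S')\cap\mathbb R^n_{>0})\times\operatorname{relint}F$. So the manifold interior is $K^{\max}$.

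(b) Let $\kappa=\Phi(u,\beta)$ with $S(\beta)\ne S_*$, and choose a nonzero $a\in S_*\cap S(\beta)^\perp$. Suppose that $C$ is a compact neighbourhood of $\kappa$ in $K$. Put $\beta_j=\beta+\beta_*/j$, so that $S(\beta_j)=S_*$.

For fixed $j$, Proposition 8(b) shows that the sequence $k\mapsto\Phi(u+ka,\beta_j)$ has no subsequence converging in $K$. So there is a $k_j$ with $\Phi(u+k_ja,\beta_j)\notin C$. But $\beta_j\to\beta$ and $\pi_\beta(u+k_ja)=\pi_\beta u$. By Proposition 8(b), these points converge to $\kappa$ as $j\to\infty$. This is a contradiction.

It remains to prove the equivalences. A manifold with boundary is locally compact. By (b), local compactness forces $K=K^\circ$, so $S(\beta)$ is constant on $F$. If $S(\beta)$ is constant on $F$, it equals $S(\beta_*)=S_*$, and $\Psi$ is a homeomorphism by (a). Finally, $X_*\times F$ is a manifold with boundary. ∎

## 5. The embedding

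We need a version of the isotopy extension theorem (compare [Hi, Chapter 8]). Our sets are not compact, so we assume a bound on the velocity, and we include the proof.

**Lemma 9.** *Let $U$ be a smooth manifold and $Q\subseteq U$. Let $\psi\colon\mathbb R\times U\to\mathbb R^q$ be smooth, and write $\psi_t=\psi(t,\cdot)$. Assume:*

1. *for each $t\in[0,1]$, the map $\psi_t$ is injective on $Q$ and has injective derivative at each point of $Q$;*
2. *the restriction of $\psi$ to $[0,1]\times Q$ is proper;*
3. *$|\partial_t\psi|\le C(1+|\psi|)$ on $[0,1]\times Q$, for some constant $C$.*

*Then there is a diffeomorphism $\Theta$ of $\mathbb R^q$ with $\Theta\circ\psi_1=\psi_0$ on $Q$.*

*Proof.* Put $B=[0,1]\times Q$ and $\hat\psi(t,p)=(t,\psi_t(p))$. The map $\hat\psi|_B$ is injective and proper. So it is a homeomorphism onto a closed set $T\subset\mathbb R\times\mathbb R^q$.

At each point $b\in B$ the map $\hat\psi$ is an immersion. It therefore has a smooth local left inverse $\lambda$, defined on an open neighbourhood $W$ of $\hat\psi(b)$. Since $(\hat\psi|_B)^{-1}$ is continuous, we can shrink $W$ so that $\lambda=(\hat\psi|_B)^{-1}$ on $W\cap T$. Put $\zeta_W=(\partial_t\psi)\circ\lambda$. Shrinking $W$ again, we may assume that $|\zeta_W(t,z)|\le(C+1)(1+|z|)$ on $W$.

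Use a partition of unity to patch the maps $\zeta_W$ with the zero map on the complement of $T$. This gives a smooth time-dependent vector field $\zeta$ on $\mathbb R^q$ such that
$$|\zeta(t,z)|\le(C+1)(1+|z|)\ \text{ everywhere},\qquad\zeta(t,\psi_t(p))=\partial_t\psi_t(p)\ \text{ for }(t,p)\in B.$$
By the first property, its solutions exist for all time. By the second, $t\mapsto\psi_t(p)$ is a solution on $[0,1]$ for each $p\in Q$. Let $\Theta$ be the flow map from time $1$ to time $0$. ∎

### Proof of Theorem 3

**(iii) ⇒ (i).** The set $X_*\times F$ is closed in $X\times F^{\rm eq}$, and its image is $K$ by Theorem 2.

**(i) ⇒ (ii).** Suppose that (ii) fails for some nonzero $a\in S_*$. The points $\sum_{i=1}^mr_i(ka)$ lie in $K$ by (1). By (8) they converge, as $k\to\infty$, to some $\kappa$. Every edge $e$ has an index $i$ with $(r_i)_e>0$ and $y_e\in Y_i^a$, so $\kappa\in\mathbb R^E_{>0}$. The sequence $\pi_*(ka)=ka$ has no convergent subsequence, so $\kappa$ is one-sided by Lemma 7. Hence $\kappa\notin K$, and $K$ is not closed.

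**(ii) ⇒ (iii).** For $\kappa\in\mathbb R^E_{>0}$ put $N(\kappa)=1+\max_e|\log\kappa_e|$. We write $\lesssim$ for inequality up to a positive factor that depends only on $G$ and $x_0$.

*Step 1: a bound on equilibria.* Define
$$\omega(u)=\max_{e\in E}\ \min_{i:\,(r_i)_e>0}\ \max_{y\in Y_i}\ \langle u,y_e-y\rangle.$$
This function is continuous and positively homogeneous. By Lemma 6(a) it depends only on $\pi_*u$. Condition (ii) says that it is positive on $S_*\setminus\{0\}$. Hence $|\pi_*u|\lesssim\omega(u)$.

Let $\rho$ be the smallest positive entry of any $r_i$, and let $e$ attain the outer maximum in $\omega(u)$. By (8), $r_i(u)_e\le\rho^{-1}\exp(-\omega(u))$ for all $i$. By (10), every $\kappa\in\Phi(u,F)=u\cdot F$ then satisfies $\kappa_e\le\rho^{-1}\exp(-\omega(u))\,|\kappa|_1$. Taking logarithms gives
$$|\pi_*u|\lesssim N(\kappa)\qquad\text{for all }u\in\mathbb R^n\text{ and }\kappa\in u\cdot F.\tag{13}$$
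If $\beta\in F$ and $a\in S_*\cap S(\beta)^\perp$, then $\Phi(ka,\beta)=\beta$ for all $k$, and (13) forces $a=0$. So $S(\beta)=S_*$ for all $\beta\in F$.

*Step 2: the deformation.* Define
$$\Psi_t(x,\beta)_e=\beta_e\,x^{\,ty_e'-y_e}=\beta_e\,x^{-(1-t)y_e}\,x^{tv_e}.$$
Then $\Psi_0=\Psi$. We claim that $\Psi_1\colon X\times F^{\rm eq}\to\mathbb R^E_{>0}$ is a diffeomorphism.

Let $L=\{\beta\in\mathbb R^E:\sum_e\beta_ev_e=0\}$. The map $R(u)=(\langle u,v_e\rangle)_e$ is a linear isomorphism $S\to L^\perp$, and
$$\log\Psi_1(x,\beta)=\log\beta+R(\pi_S\log x).$$
Consider the equation $\log\Psi_1(x,\beta)=\log\kappa$. By Birch's theorem for $L$, its $L$-component determines a unique $\beta\in F^{\rm eq}$, depending smoothly on $\kappa$. Its $L^\perp$-component then determines $\pi_S\log x$. By Birch's theorem for $S$, this determines a unique $x\in X$, again smoothly. The claim follows.

We will apply Lemma 9 with $\psi_t=\log\Psi_t$, $U=X_*\times F^{\rm eq}$ and $Q=X_*\times F$. For $u\in\mathbb R^n$, $\beta\in F$ and $t\in[0,1]$, we use the notation
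$$\eta=((1-t)u)\cdot\beta,\qquad s_e=\langle u,v_e\rangle.$$
By (3) when $t<1$, and by (2) when $t=1$,
$$\sum_e\eta_es_e\ge0.\tag{14}$$

*Step 3: injectivity on $Q$.* Suppose that $\Psi_t(x,\beta)=\Psi_t(x',\beta')$ for two points of $Q$. Put $u=\log x-\log x'$. Then $\beta'_e=\eta_e\exp(ts_e)$, and (2) for $\beta'$ gives
$$0=\sum_e\eta_es_e+\sum_e\eta_es_e\big(\exp(ts_e)-1\big).$$
The first sum is nonnegative by (14), and each term of the second is nonnegative. So both sums vanish. If $t=0$, the first gives $u\perp S(\beta)=S_*$ by Lemma 5. If $t>0$, the second gives $u\perp S$. In both cases $\pi_*u=0$. Hence $x=x'$ by Birch's theorem, and then $\beta=\beta'$.

*Step 4: injectivity of the derivative.* Let $(\xi,\delta)\in S_*\times L$ lie in the kernel of $d\psi_t$ at $(x,\beta)\in Q$. Put $u=(\xi_j/x_j)_j$. Then
$$\delta_e+t\beta_e\langle u,v_e\rangle-(1-t)\beta_e\langle u,y_e\rangle=0\qquad(e\in E).$$
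Multiply by $\langle u,v_e\rangle$ and sum over $e$. Using $\delta\in L$ and (4), with $\gamma$ realizing $\beta$, we get
$$t\sum_e\beta_e\langle u,v_e\rangle^2+\frac{1-t}{2}\sum_\alpha\gamma_\alpha\langle u,d_\alpha\rangle^2=0.$$
As in Step 3, this gives $u\perp S_*$. Thus $\sum_j\xi_j^2/x_j=\langle u,\xi\rangle=0$. So $\xi=0$, and then $\delta=0$.

*Step 5: a bound uniform in $t$.* We claim that
$$|\log x|\lesssim N(\Psi_t(x,\beta))\qquad\text{for all }t\in[0,1],\ (x,\beta)\in Q.\tag{15}$$
Put $u=\log x$ and $\kappa=\Psi_t(x,\beta)$, so that $\eta_e=\kappa_e\exp(-ts_e)$. Let $\sigma=-\min_es_e$, attained at the edge $e_0$. The relation $\sum_e(\beta_*)_ev_e=0$ has positive coefficients, so $\sigma>0$ whenever $\pi_Su\neq0$. By compactness and homogeneity, $|\pi_Su|\lesssim\sigma$. Now (14) gives
$$\kappa_{e_0}\exp(t\sigma)\,\sigma\le\sum_{e:\,s_e>0}\eta_es_e\le\sum_{e:\,s_e>0}\kappa_es_e\lesssim|\kappa|_1\,\sigma.$$
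Hence $t\sigma\lesssim N(\kappa)$, trivially so if $\sigma=0$. It follows that $t|\pi_Su|\lesssim N(\kappa)$, and therefore $N(\eta)\lesssim N(\kappa)$. Applying (13) to $\eta$ gives $(1-t)|\pi_*u|\lesssim N(\kappa)$. Thus
$$|\pi_*u|\le t|\pi_Su|+(1-t)|\pi_*u|\lesssim N(\kappa).$$

It remains to show that $|\log x|\lesssim1+|\pi_*\log x|$ on $X_*$. For $\xi\in S_*$, let $O_\xi$ be the closure of the set of vectors with the same sign vector as $\xi$. There are finitely many such closed cones. Every nonzero $p\in O_\xi$ has $\langle p,\xi\rangle>0$, and hence $\pi_*p\ne0$. By compactness, $|p|\lesssim|\pi_*p|$ on the union of these cones. Since $\log x-\log x_0\in O_{x-x_0}$, the bound follows. This proves (15).

*Step 6: conclusion.* Steps 3 and 4 give hypothesis 1 of Lemma 9. By (15), a bound on $\psi_t(x,\beta)$ bounds $\log x$, and then also $\log\beta$. Since $Q$ is closed in $\mathbb R^n_{>0}\times\mathbb R^E_{>0}$, hypothesis 2 holds. Finally, $\partial_t\psi_t(x,\beta)=(\langle\log x,y'_e\rangle)_e$, so (15) gives hypothesis 3.

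With $\Theta$ from Lemma 9, the map $\exp\circ\,\Theta\circ\log\circ\,\Psi_1$ is a diffeomorphism $X\times F^{\rm eq}\to\mathbb R^E_{>0}$. It agrees with $\Psi$ on $X_*\times F$. This proves (iii).

**The sufficient conditions.** By Proposition 8(a), $K$ is closed if no $\kappa\in\mathbb R^E_{>0}$ is one-sided. This is the case when every $f_\kappa$ has a positive equilibrium.

Recall that $G$ is *endotactic* if, for every $a\notin S^\perp$, the following holds: among the edges with $\langle a,v_e\rangle\ne0$, all those that maximize $\langle a,y_e\rangle$ have $\langle a,v_e\rangle<0$. Weakly reversible networks are endotactic [CNP]. If $y$ is the source of such a maximizing edge, then $\langle a,w_y(\kappa)\rangle<0$ for every $\kappa\in\mathbb R^E_{>0}$. So no such $\kappa$ is one-sided, and $S(\kappa)=S$. In particular, $S_*=S$. ∎

### Proof of Corollary 4

The diffeomorphism in (iii) maps $X\times(F^{\rm eq}\setminus F)$ onto $\mathbb R^E_{>0}\setminus K$. By Birch's theorem, $X$ is diffeomorphic to $S$. The convex sets $\{\beta\in F^{\rm eq}:\ell_j(\beta)<0\}$ form an open cover of $F^{\rm eq}\setminus F$, and all their nonempty intersections are contractible. By the nerve theorem [Ha, Corollary 4G.3], $F^{\rm eq}\setminus F$ is homotopy equivalent to the nerve of this cover, which is the stated complex. ∎

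## 6. Examples

### 6.1 A locus that is not a manifold

The network $\mathsf 0\leftarrow\mathsf X\rightleftarrows2\mathsf X\to3\mathsf X$ has sources $1$ and $2$. Its circulations are given by $\gamma_{12}=\gamma_{21}\ge0$. By (1),
$$K=\{\kappa:w_1(\kappa)>0>w_2(\kappa)\}\ \cup\ \{\kappa:w_1(\kappa)=w_2(\kappa)=0\}.$$
Both sets are nonempty, and the first is $K^\circ$. By Theorem 2, $K$ is not locally compact. So the manifold conclusion of [B] can fail without (H), although contractibility cannot.

### 6.2 A complement computed without computing the locus

The four-species network of [B, §7.7] is reversible and has 14 reactions. No explicit description of $K$ is given there. Put $\delta_i=\beta_{2i-1}-\beta_{2i}$ for $i=1,2,3$. It is shown there that $F^{\rm eq}$ is defined by
$$\beta_8-\beta_7=\tfrac12(\delta_1+\delta_2+\delta_3),\qquad\beta_{8+2i}-\beta_{7+2i}=\tfrac12\delta_i\quad(i=1,2,3),$$
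and that $F$ is cut out of $F^{\rm eq}$ by $\beta_7+\sum_i\min(\delta_i,\delta_i/2)\ge0$.

This condition amounts to the eight linear inequalities $\beta_7+\sum_i\varepsilon_i\delta_i\ge0$ with $\varepsilon_i\in\{\frac12,1\}$. The one with all $\varepsilon_i=\frac12$ reads $\beta_8\ge0$ and is never violated. The other seven are all violated by an equilibrium flux with $\delta_1=\delta_2=\delta_3=-4$, $\beta_7=7$ and $\beta_8=1$. So the complex in Corollary 4 is a simplex, and $\mathbb R^{14}_{>0}\setminus K$ is contractible.

### 6.3 A locus that cannot be straightened

Theorem 1 makes $K$ convex as an abstract space. Theorem 3 does so by a diffeomorphism of the ambient space when $K$ is closed. The closedness assumption cannot be dropped, even under (H) and even if we ask only for a homeomorphism.

**Proposition 10.** *There is a planar network with seven reactions that satisfies (H) and for which the closure $\overline K$ of $K$ in $\mathbb R^7_{>0}$ retracts onto a circle. Hence no homeomorphism from $\mathbb R^7_{>0}$ onto a convex set carries $K$ to a convex set.*

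*Proof.* Take the sources
$$y_0=(0,0),\quad y_1=(0,1),\quad y_2=(1,-1),\quad y_3=(0,2),\quad y_4=(-1,-1)$$
and the edges
$$y_0\to y_1,\quad y_2\to y_0,\quad y_4\to y_0,\quad(-1,3)\leftarrow y_1\to y_2,\quad(1,5)\leftarrow y_3\to y_4.$$
Translating by $(1,1)$ would make all vertices nonnegative without changing $K$. The vectors $w_{y_0}(\kappa),\dots,w_{y_4}(\kappa)$ are
$$k_0(0,1),\quad k_1(1,-2),\quad k_2(-1,1),\quad k_3(-1,-3),\quad k_4(1,1).$$
Here $k_0,k_2,k_4>0$ are rate constants, while each of $k_1,k_3$ is a difference of two rate constants. So (H) holds with $S=\mathbb R^2$. By Theorem 2, each $\kappa\in K$ equals $\Psi(x,\beta)$ for a unique $(x,\beta)\in\mathbb R^2_{>0}\times F$, which depends continuously on $\kappa$.

*A map to the circle.* Let $\kappa\in K$ and put $\phi_j=k_jx^{y_j}$. Equation (2) reads
$$\phi_1-\phi_2=\phi_3-\phi_4,\qquad\phi_0+\phi_2+\phi_4=2\phi_1+3\phi_3.$$
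Let $z^{(1)}$ denote the first coordinate of $z$. Put $g(z)=|z^{(1)}|$ and $(\sigma_0,\dots,\sigma_4)=(0,1,1,-1,-1)$. Then $g(z)-g(y_j)\ge\sigma_j(z-y_j)^{(1)}$ for all $z$ and $j$. Applying (6) to a circulation realizing $\beta$ gives $\phi_1-\phi_2+\phi_3-\phi_4\le0$.

With the first equation, this gives $\phi_1\le\phi_2$ and $\phi_3\le\phi_4$. The second equation then gives $\phi_0\le\phi_2+2\phi_4$ and $\phi_0\le2\phi_1+3\phi_3$. That is,
$$k_0x_2\le k_2x_1+2k_4/x_1,\qquad k_0\le2k_1x_2+3k_3x_2^2.\tag{16}$$

Suppose that a sequence in $K$ converges to a point $\kappa\in\mathbb R^7_{>0}$, and that $\log x_1$ is bounded along a subsequence. By (16), so is $\log x_2$. A further subsequence of the pairs $(x,\beta)$ then converges in $\mathbb R^2_{>0}\times F$, and so $\kappa\in K$. Thus $|\log x_1|\to\infty$ along every sequence in $K$ that converges to a point of $\overline K\setminus K$.

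Define a map $\vartheta$ from $\overline K$ to the circle $\mathbb R\cup\{\infty\}$ by $\vartheta=\log x_1$ on $K$ and $\vartheta=\infty$ elsewhere. At every point of $\overline K$, its value is the limit of its values on the dense subset $K$. So $\vartheta$ is continuous.

*A section.* For $s>0$ put
$$x=(s,\ s+2/s),\qquad k_0=k_2=k_4=1,\qquad k_1=s/x_2^2,\qquad k_3=1/(sx_2^3).$$
Let $\kappa(s)$ have rate $1+k_1$ on $y_1\to y_2$, rate $1+k_3$ on $y_3\to y_4$, and rate $1$ on the other five edges. Then
$$\phi_1=\phi_2,\qquad\phi_3=\phi_4,\qquad\phi_0=\phi_1+2\phi_3.$$
So the flux $(\kappa(s)_ex^{y_e})_e$ is realized by the circulation that sends $\phi_1$ around $y_0\to y_1\to y_2\to y_0$ and $\phi_3$ around $y_0\to y_3\to y_4\to y_0$. Hence $\kappa(s)\in K$ and $\vartheta(\kappa(s))=\log s$.

Both as $s\to0$ and as $s\to\infty$, we have $k_1,k_3\to0$, and so $\kappa(s)\to(1,\dots,1)$. The map $\log s\mapsto\kappa(s)$ therefore extends to a continuous section of $\vartheta$ over the whole circle. So $\overline K$ retracts onto a circle and is not simply connected.

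The closure of a convex subset within a convex set is convex, and hence simply connected. This gives the last assertion. ∎

## References

- **[A]** D. F. Anderson, *A proof of the global attractor conjecture in the single linkage class case*, SIAM J. Appl. Math. 71 (2011).
- **[B]** B. Boros, G. Craciun, O. Henriksson, J. Jin, D. Rojas La Luz, *A flux-based approach for analyzing the disguised toric locus of reaction networks*, arXiv:2510.03621.
- **[BCS]** L. Brustenga i Moncusí, G. Craciun, M.-Ş. Sorea, *Disguised toric dynamical systems*, J. Pure Appl. Algebra 226 (2022); arXiv:2006.01289.
- **[CDJ1]** G. Craciun, A. Deshpande, J. Jin, *On the connectivity of the disguised toric locus of a reaction network*, arXiv:2306.13241.
- **[CDJ2]** G. Craciun, A. Deshpande, J. Jin, *The dimension of the disguised toric locus of a reaction network*, arXiv:2412.02620.
- **[CJS]** G. Craciun, J. Jin, M.-Ş. Sorea, *The toric locus of a reaction network is a smooth manifold*, arXiv:2309.15241.
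- **[CJY]** G. Craciun, J. Jin, P. Y. Yu, *An efficient characterization of complex-balanced, detailed-balanced, and weakly reversible systems*, SIAM J. Appl. Math. 80 (2020); arXiv:1812.06214.
- **[CNP]** G. Craciun, F. Nazarov, C. Pantea, *Persistence and permanence of mass-action and power-law dynamical systems*, SIAM J. Appl. Math. 73 (2013).
- **[DRS]** J. A. De Loera, J. Rambau, F. Santos, *Triangulations*, Springer, 2010.
- **[Fu]** W. Fulton, *Introduction to Toric Varieties*, Princeton University Press, 1993.
- **[GMS]** M. Gopalkrishnan, E. Miller, A. Shiu, *A geometric approach to the global attractor conjecture*, SIAM J. Appl. Dyn. Syst. 13 (2014).
- **[Ha]** A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- **[Hi]** M. W. Hirsch, *Differential Topology*, Springer, 1976.
- **[HJ]** F. Horn, R. Jackson, *General mass action kinetics*, Arch. Rational Mech. Anal. 47 (1972).
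- **[MDR]** S. Müller, A. Deshpande, G. Regensburger, *Disguised complex balance via positive algebraic geometry*, arXiv:2607.04810.
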